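\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\title{\textbf{A short proof of the independence of \\ permutation limits at infinitely many scales}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bevan showed that the global limit of a sequence of permutations, its local limit, and its limits at countably many intermediate scales can all be prescribed independently.
We deduce this from a single counting inequality, for a permutation obtained by repeatedly rearranging entries within shorter and shorter blocks.
\end{abstract}

\section{Introduction}

This note concerns the patterns seen in a large permutation through windows of different widths.
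Write $S_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$, and $|\sigma|$ for the length of $\sigma$.
Positions $i_1<\ldots<i_k$ form an \emph{occurrence} of $\pi\in S_k$ in $\sigma\in S_n$ if the entries $\sigma(i_1),\ldots,\sigma(i_k)$ are in the same relative order as those of $\pi$.
The \emph{width} of this set of positions is $i_k-i_1+1$.

For real $w>0$, let $\binom{n}{k}_w$ count the $k$-element subsets of $[n]$ of width at most $w$, and let $\nu_w(\pi,\sigma)$ count those that are occurrences of $\pi$ in $\sigma$.
When $k\leqs w\leqs n$, the corresponding \emph{density} is
\[
\rho_w(\pi,\sigma)\;=\;\nu_w(\pi,\sigma)\Big/\binom{n}{k}_{\!w}.
\]
The notation $f\ll g$ means that $f/g\to0$, and $f\sim g$ means that $f/g\to1$.
A \emph{scaling function} is a positive function $f$ on $\bbN=\{1,2,\ldots\}$ with $f(n)\leqs n$ and $1\ll f(n)\ll n$.

Borga and Penaguiao~\cite[Theorem~4.1]{BP} proved that the limiting global densities ($w=n$) of a sequence place no constraint on its limiting local densities ($w=k$).
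They did so by substituting one approximating permutation into another.
Bevan~\cite{Bevan} introduced the intermediate scales $w=f(n)$.
His main theorem extends the independence to any countable set of scaling functions that is \emph{totally ordered by domination}, meaning that any two of them satisfy $f\ll g$ or $g\ll f$.

Bevan's proof, the only one we know of, has several stages.
A limit is first transferred from one scale to a smaller or a larger one.
It is then shown to be attained by permutations of every length, and the same is done for local limits.
Finally, these permutations are nested by iterated substitution, with lengths determined by a family of auxiliary scales.
Each stage requires its own estimates for a random set of positions.

We give a direct proof that needs none of these intermediate results.
It rests on two observations.
First, densities sum to one, so it is enough to \emph{exhibit} sufficiently many occurrences of each pattern.
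Secondly, we can create these occurrences by rearranging entries within blocks, and almost all of them survive any later rearrangement within much shorter blocks.
So we fix the length $n$ and write the required patterns into a single permutation, one scale after another.
Blocks at different scales need not be aligned, and one calculation covers the global, intermediate and local limits.

The idea of layering structure from coarse to fine comes from~\cite{BP,Bevan}.
Also, one of our rearrangements, when applied to the identity, yields a direct sum of inflated copies of a permutation, which is the building block of~\cite[Section~3]{Bevan}.
What we add is the overwriting of one scale by the next, together with the one-sided count.

Section~\ref{sectNotions} contains the definitions of convergence, and Section~\ref{sectCounting} makes the two observations precise.
The main theorem (Theorem~\ref{thmMain}) is proved in Section~\ref{sectMain}.
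At no extra cost, we obtain one permutation of each length, under a slightly weaker condition on the scales.
The rest of Section~\ref{sectIndependence} is supplementary: we show that this condition is necessary, and that the same construction gives Bevan's two-dimensional extension (Theorem~\ref{thm2D}).

\section{Notions of convergence}\label{sectNotions}

In this section, $(\sigma_j)_{j\in\bbN}$ is a sequence of permutations whose lengths $n_j$ tend to infinity.
We identify each kind of limit with its vector of pattern densities.
For every $k$, the components indexed by $S_k$ sum to one.

\subsection{Global convergence}

A \emph{permuton} is a Borel probability measure $\Gamma$ on $[0,1]^2$ whose two marginals are uniform.
For $\pi\in S_k$, let $\Gamma(\pi)$ be the probability that $k$ independent points with law $\Gamma$, read from left to right, have heights in the relative order~$\pi$.
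The sequence \emph{converges globally} to $\Gamma$ if $\rho_{n_j}(\pi,\sigma_j)\to\Gamma(\pi)$ for all~$\pi$.

We use one result from the literature, which is also used in~\cite{Bevan}: \emph{every permuton is the global limit of some sequence of permutations} \cite[Theorem~1.6]{HKMRS}.

\subsection{Convergence at specified scales}

Let $f$ be a scaling function.
Following~\cite{Bevan}, the sequence \emph{converges at scale $f$} to $\Xi$ if $\rho_{f(n_j)}(\pi,\sigma_j)\to\Xi(\pi)$ for all~$\pi$.
A \emph{scale limit} is a vector $\Xi$ that arises in this way from some sequence and some scaling function.

\subsection{Local convergence}

The sequence \emph{converges locally} to $\Lambda$ if $\rho_{|\pi|}(\pi,\sigma_j)\to\Lambda(\pi)$ for all $\pi$, and a \emph{local limit} is a vector $\Lambda$ that arises in this way.
Local limits correspond to shift-invariant random infinite rooted permutations (see~\cite{Borga} and~\cite[Proposition~3.4]{BP}), but we have no need of this description.

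\section{Counting occurrences}\label{sectCounting}

It is convenient to replace the denominator of $\rho_w$ by a monomial.
For $\pi\in S_k$ and $w>0$, let
\[
\mu_w(\pi,\sigma)\;=\;\frac{\nu_w(\pi,\sigma)}{|\sigma|\,w^{k-1}}.
\]
Each notion of convergence then amounts to a lower bound on $\mu_w$.

\begin{prop}\label{propLower}
Fix $k$, and let $(p_\pi)_{\pi\in S_k}$ be a probability vector.
Suppose $|\sigma_j|=n_j\to\infty$, and that $w_j$ and $c$ are as in one of the following three cases:
\[
w_j=n_j,\ \ c=\frac1{k!};
\qquad\quad
1\ll w_j\ll n_j,\ \ c=\frac1{(k-1)!};
\qquad\quad
w_j=k,\ \ c=\frac1{k^{k-1}}.
\]
Then $\rho_{w_j}(\pi,\sigma_j)\to p_\pi$ for all $\pi\in S_k$ if and only if $\liminf_{j}\mu_{w_j}(\pi,\sigma_j)\geqs c\,p_\pi$ for all $\pi\in S_k$.
\end{prop}
\begin{proof}
In each case $\binom{n}{k}_w\sim c\,n\,w^{k-1}$, where $n=n_j$ and $w=w_j$.
This is clear in the first and third cases.
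In the second (also computed in~\cite{Bevan}), choosing the least element of the subset first gives
\[
(n-w)\binom{\floor{w}-1}{k-1}\;\leqs\;\binom{n}{k}_{\!w}\;\leqs\;n\binom{\floor{w}-1}{k-1}.
\]
So the condition on $\mu$ says that $\liminf_j\rho_{w_j}(\pi,\sigma_j)\geqs p_\pi$ for all $\pi\in S_k$.
Since the densities sum to one, it also forces $\limsup_j\rho_{w_j}(\pi,\sigma_j)\leqs1-\sum_{\pi'\neq\pi}p_{\pi'}=p_\pi$.
\end{proof}

Our construction uses just one operation.
Given $\sigma\in S_u$ and $d\in\bbN$, a \emph{$(\sigma,d)$-pass} alters a permutation of length $n$ as follows.
Starting from the left, cut the positions into $\floor{n/(ud)}$ \emph{blocks} of length $ud$, leaving any remainder alone.
Cut each block into $u$ \emph{cells} of length~$d$.
In each block, sort the entries into increasing order, split the sorted list into $u$ pieces of length $d$, and put piece number $\sigma(i)$ into cell number $i$, for each $i\in[u]$.

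For example, a $(231,4)$-pass followed by a $(132,1)$-pass turns the identity in $S_{12}$ into
\[
5~6~7~8\mid 9~10~11~12\mid 1~2~3~4
\qquad\text{and then}\qquad
5~7~6~8\mid 10~9~1~12\mid 11~2~4~3 .
\]
The bars separate the cells of the first pass.
Only the entries $1$ and $11$ cross a bar during the second.

\begin{prop}\label{propPasses}
Suppose $\tau$ is obtained from the identity in $S_n$ by making a $(\sigma_t,d_t)$-pass for $t=1,\ldots,r$ in turn.
Let $u_t=|\sigma_t|$ and $e_t=d_t-2\sum_{s>t}u_sd_s$.
If $e_t>0$, then for every $\pi\in S_k$ and $w>0$,
\[
\nu_{wd_t}(\pi,\tau)\;\geqs\;\floor{\frac{n}{u_td_t}}\,e_t^{\,k}\;\nu_w(\pi,\sigma_t).
\]
\end{prop}
\begin{proof}
Consider a cell of pass $t$.
A later pass $s$ can remove an entry from this cell only if the entry lies in a block of pass $s$ that straddles an end of the cell.
There are at most two such blocks, each of length $u_sd_s$.
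So at least $e_t$ of the entries put into the cell by pass $t$ never leave it.
Call them \emph{survivors}.

Choose a block of pass $t$, an occurrence $i_1<\ldots<i_k$ of $\pi$ in $\sigma_t$ of width at most $w$, and one survivor from each of the cells $i_1,\ldots,i_k$ of that block.
These survivors form an occurrence of $\pi$ in $\tau$ of width at most $wd_t$, and different choices give different occurrences.
\end{proof}

\section{Independence of limits}\label{sectIndependence}

Call two positive functions $f$ and $g$ \emph{separated} if $\min(f,g)\ll\max(f,g)$.
Functions that are totally ordered by domination are pairwise separated, so the following statement contains the main theorem of~\cite[Section~4.1]{Bevan}.

\subsection{Independence of scale limits}\label{sectMain}

\begin{thm}\label{thmMain}
Let $I\subseteq\bbN$, and let $(f_t)_{t\in I}$ be pairwise separated scaling functions.
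Choose any scale limits $(\Xi_t)_{t\in I}$, any permuton $\Gamma$ and any local limit $\Lambda$.
Then some sequence $(\tau_n)_{n\in\bbN}$, with $\tau_n\in S_n$, has global limit $\Gamma$, local limit $\Lambda$, and limit $\Xi_t$ at scale $f_t$ for every $t\in I$.
\end{thm}
\begin{proof}
Let $T=I\cup\{0,\infty\}$, and write $\Xi_0=\Gamma$ and $\Xi_\infty=\Lambda$.
For each $t\in T$, take a sequence $(\sigma_t^m)_{m\in\bbN}$ that converges to $\Xi_t$: globally if $t=0$, locally if $t=\infty$, and at some scale $g_t$, unrelated to $f_t$, if $t\in I$.
For patterns of length $k$, set
\[
w_0^m=|\sigma_0^m|,\quad f_0(n)=n;
\qquad
w_t^m=g_t(|\sigma_t^m|)\ \text{ for } t\in I;
\qquad
w_\infty^m=f_\infty(n)=k.
\]
Proposition~\ref{propLower} applies to $(\sigma_t^m)_m$ with widths $w_t^m$, and to $(\tau_n)_n$ with widths $f_t(n)$, with the same constant~$c$.
So it is enough to find $\tau_n\in S_n$ such that
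\begin{equation}\label{eqGoal}
\liminf_{n\to\infty}\mu_{f_t(n)}(\pi,\tau_n)\;\geqs\;\liminf_{m\to\infty}\mu_{w_t^m}(\pi,\sigma_t^m)
\qquad\text{for all $t\in T$ and all $\pi$.}
\end{equation}

\textbf{Finitely many scales.}
Fix $m$, and consider only the indices $t$ in $T_m=T\cap\{0,1,\ldots,m,\infty\}$.
Write $\sigma_t=\sigma_t^m$, $u_t=|\sigma_t^m|$ and $w_t=w_t^m$.
These stay fixed while $n\to\infty$.
Let
\[
d_t\;=\;\floor{f_t(n)/w_t}.
\]
Then $d_\infty=1$, no $d_t$ depends on $k$, and $d_t\sim f_t(n)/w_t$ for each $t$.
For large $n$, form $\tau_n^m$ from the identity in $S_n$ by making the $(\sigma_t,d_t)$-passes, for $t\in T_m$, in decreasing order of $d_t$.

The functions $f_t$, including $f_0$ and $f_\infty$, are pairwise separated, and hence so are the $d_t$.
Thus $e_t\sim d_t$ in Proposition~\ref{propPasses}.
Also, the ratio $n/(u_td_t)$ is asymptotic to its integer part: it tends to infinity if $t\neq0$, while for $t=0$ it is at least $1$ and tends to~$1$.
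Since $w_td_t\leqs f_t(n)$, Proposition~\ref{propPasses} gives, for each $\pi\in S_k$,
\begin{equation}\label{eqKey}
\mu_{f_t(n)}(\pi,\tau_n^m)
\;\geqs\;
(1-o(1))\,\frac{n}{u_td_t}\cdot\frac{d_t^{\,k}\,\nu_{w_t}(\pi,\sigma_t)}{n\,(w_td_t)^{k-1}}
\;=\;
(1-o(1))\,\mu_{w_t}(\pi,\sigma_t).
\end{equation}

\textbf{All scales.}
We finish with the usual diagonal argument.
By~\eqref{eqKey}, there are integers $N_1<N_2<\ldots$ such that, whenever $n\geqs N_m$, the permutation $\tau_n^m$ is defined and
\[
\mu_{f_t(n)}(\pi,\tau_n^m)\;\geqs\;\big(1-\tfrac1m\big)\,\mu_{w_t^m}(\pi,\sigma_t^m)
\]
for the finitely many pairs $(t,\pi)$ with $t\in T_m$ and $|\pi|\leqs m$.
Let $\tau_n=\tau_n^m$ for $N_m\leqs n<N_{m+1}$, and let $\tau_n$ be the identity for $n<N_1$.
Then~\eqref{eqGoal} holds.
\end{proof}

Taking $I$ to be a singleton, we recover the preparatory results of~\cite[Section~3]{Bevan}: every scale limit is attained at every scale, and both scale limits and local limits are attained by permutations of every length.

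\subsection{Necessity of separation}

Bevan observed that the limits at two scales with a constant ratio are not independent.
A similar count shows that separation is exactly the condition needed in Theorem~\ref{thmMain}.
It is forced as soon as we ask for the increasing limit at one scale and the decreasing limit at another.

\begin{prop}
Let $f$ and $g$ be scaling functions, and let $\tau_n\in S_n$ for each $n\in\bbN$.
If $\rho_{f(n)}(21,\tau_n)\to0$ and $\rho_{g(n)}(12,\tau_n)\to0$, then $f$ and $g$ are separated.
\end{prop}
\begin{proof}
Let $h=\min(f,g)$.
Every pair of positions is an occurrence of either $21$ or $12$, so
\[
nh\;\sim\;\binom{n}{2}_{\!h}\;\leqs\;\nu_f(21,\tau_n)+\nu_g(12,\tau_n)\;\ll\;n\max(f,g).\qedhere
\]
\end{proof}

\subsection{Independence in two directions}

Lastly, we prescribe the limits of the inverse permutations too, as in~\cite[Section~4.3]{Bevan}.
For this we borrow Bevan's \emph{box product}, in the following form.
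Given $\alpha\in S_p$ and $\beta\in S_q$, define $\varphi\in S_{pq}$ by
\[
\varphi\big((\beta(j)-1)p+i\big)\;=\;(\alpha(i)-1)q+j
\qquad\text{for $i\in[p]$ and $j\in[q]$.}
\]
Fixing $j$ shows that $\varphi$ consists of $q$ copies of the pattern $\alpha$ side by side.
Fixing $i$ shows that $\varphi^{-1}$ consists of $p$ copies of~$\beta$.

Suppose that $\alpha$ results from replacing each entry of $\sigma$ by an increasing run of $a$ consecutive values, so that $p=a|\sigma|$.
Suppose that $\beta$ results from $\sigma'$ in the same way, with runs of length~$a'$.
For $\pi\in S_k$ we then have $\nu_{wa}(\pi,\varphi)\geqs q\,a^k\,\nu_w(\pi,\sigma)$, and similarly for $\varphi^{-1}$.
Hence, for all $w,w'>0$,
\begin{equation}\label{eqBox}
\mu_{wa}(\pi,\varphi)\;\geqs\;\mu_w(\pi,\sigma)
\qquad\text{and}\qquad
\mu_{w'a'}(\pi,\varphi^{-1})\;\geqs\;\mu_{w'}(\pi,\sigma').
\end{equation}

\begin{thm}\label{thm2D}
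In Theorem~\ref{thmMain}, choose further scale limits $(\Xi'_t)_{t\in I}$ and a further local limit $\Lambda'$.
Then we may also require $(\tau_n^{-1})_{n\in\bbN}$ to have local limit $\Lambda'$, and limit $\Xi'_t$ at scale $f_t$ for every $t\in I$.
\end{thm}
\begin{proof}
We keep the notation from the proof of Theorem~\ref{thmMain}, and write $\Xi'_\infty=\Lambda'$.

\textbf{Pairing the limits.}
For $t\neq0$, let $\sigma$ and $\sigma'$ be the $m$th terms of sequences converging to $\Xi_t$ and $\Xi'_t$, with associated widths $w$ and $w'$.
If $t=\infty$, take $a=a'=1$.
If $t\in I$, we may assume that $w$ and $w'$ are positive integers, by rounding down (which alters no density) and discarding finitely many terms.
In this case take $a=w'$ and $a'=w$.
Either way, $wa=w'a'$.
Replace $\sigma_t^m$ by $\varphi$, and $w_t^m$ by $wa$.
By~\eqref{eqBox} and Proposition~\ref{propLower}, with the appropriate constant $c$, we now have
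\[
\liminf_{m\to\infty}\mu_{w_t^m}(\pi,\sigma_t^m)\;\geqs\;c\,\Xi_t(\pi)
\qquad\text{and}\qquad
\liminf_{m\to\infty}\mu_{w_t^m}\big(\pi,(\sigma_t^m)^{-1}\big)\;\geqs\;c\,\Xi'_t(\pi).
\]
The derivation of~\eqref{eqKey} is unaffected by these replacements.
It remains to prove~\eqref{eqKey} for $t\neq0$ with $\tau_n^m$ and $\sigma_t$ replaced by their inverses.
We can then choose $N_m$ to serve both sets of inequalities, and conclude by Proposition~\ref{propLower}.

\textbf{Counting in the inverse.}
Call a pair of adjacent entries $x,y$ a \emph{break} if $y\neq x+1$.
The entries of a block with $b$ breaks form a union of $b+1$ intervals, so sorting them leaves at most $b$ breaks.
Pass $s$ therefore increases the total number of breaks by at most one per cell, and so by at most $n/d_s$.
The identity has no breaks.
Thus there are only $o(n/d_t)$ of them when pass $t$ begins, and $(1-o(1))\,n/(u_td_t)$ of its blocks contain none.

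In such a block the entries are consecutive integers.
So the pieces formed by pass $t$ are successive intervals of $d_t$ values, the $j$th of which is put into cell $\sigma_t^{-1}(j)$.
At least $e_t$ values from each piece stay in their cell.
The count in Proposition~\ref{propPasses}, with positions and values exchanged, now gives
\[
\nu_{w_td_t}\big(\pi,(\tau_n^m)^{-1}\big)\;\geqs\;(1-o(1))\,\frac{n}{u_td_t}\;e_t^{\,k}\;\nu_{w_t}(\pi,\sigma_t^{-1}),
\]
and~\eqref{eqKey} for the inverses follows as before.
\end{proof}

\end{document}
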